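\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tu}{\tilde u}
\newcommand{\tn}{\tilde n}
\newcommand{\tv}{\tilde v}
\newcommand{\bph}{\bar\phi}
\newcommand{\bps}{\bar\psi}
\newcommand{\bq}{\bar q}
\newcommand{\ve}{\varepsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\textbf{Existence, Sharp Decay Rates and Instability of Steady-States to the Outflow Problem for the Full Two-Phase Flow}}
\author{Claude}
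\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the outflow problem for the viscous full two-phase flow model on a half line. A necessary and sufficient condition for the existence of a steady-state of arbitrary amplitude is given. The steady-state is unique and monotone, and no non-constant one exists for a subsonic far field. Small steady-states are shown to be nonlinearly stable with no restriction on the two pressure laws. In the sonic case, the decay estimate of order $t^{-\lambda/4}$ for perturbations with spatial weight $x^\lambda$, $\lambda\ge1$, holds if and only if $\lambda<7$; the range known before was contained in $\lambda<5$. Finally, we construct large steady-states which are spectrally and nonlinearly unstable.
\end{abstract}

\section{Introduction}
Two-phase flow models describe a fluid which exchanges momentum with a cloud of particles or droplets. We consider the initial-boundary value problem (IBVP) for the full two-phase flow model
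\begin{equation}\label{sys}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+[\rho u^2+p_1(\rho)]_x=\mu u_{xx}+n(v-u),\\
&n_t+(nv)_x=0,\\
&(nv)_t+[nv^2+p_2(n)]_x=(nv_x)_x-n(v-u),\qquad x>0,\ t>0.
\end{aligned}\right.
\end{equation}
Here $\rho,n>0$ are the densities, $u,v$ are the velocities, $\mu>0$, and $p_1(\rho)=A_1\rho^\gamma$, $p_2(n)=A_2n^\alpha$ with $A_1,A_2>0$ and $\gamma,\alpha\ge1$. The data are
\begin{equation}\label{data}
(\rho,u,n,v)|_{t=0}=(\rho_0,u_0,n_0,v_0)\to(\rho_+,u_+,n_+,u_+)\ \ (x\to\infty),\qquad (u,v)|_{x=0}=(u_-,u_-),
\end{equation}
where $\rho_+,n_+>0$ and $u_-<0$. Both phases leave the domain at $x=0$, so this is an outflow problem.

For the isentropic Navier--Stokes equations, Kawashima--Nishibata--Zhu \cite{KNZ} characterized the steady-states of the outflow problem and proved that the small ones are stable. Convergence rates were obtained in \cite{NNY,NUK}. For heat-conductive gases, small steady-states were treated in \cite{KNNZ}, and the large ones were recently classified by Wang--Wang--Yu \cite{WWY}. In the sonic case, the rate $t^{-\lambda/4}$ has been proved only under an upper bound on the weight exponent $\lambda$. The best bound we know of is $\lambda<5$, which goes back to the work of Kawashima--Kurata \cite{KK} on scalar conservation laws. They also showed that the linearized operator is not dissipative in the weighted space when $\lambda>5$. As for large amplitudes, the analytical and numerical results of \cite{CHNZ} indicate that compressive isentropic outflow layers are spectrally stable.

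For two-phase flows, we refer to \cite{LZ1} for the outflow problem of a related model and to \cite{LZ2} for the inflow problem of \eqref{sys}. The closest work is that of Li--Zhao--Zuo \cite{LZZ} on \eqref{sys}--\eqref{data}. They considered steady-states of small amplitude, with $u_-$ in an unspecified set. They proved $H^1$ stability, assuming in the sonic case that
\begin{equation}\label{old}
|p_1'(\rho_+)-p_2'(n_+)|\le\sqrt2|u_+|\min\Big\{\big(1+\tfrac{\rho_+}{n_+}\big)\sqrt{(\gamma-1)p_1'(\rho_+)},\ \big(1+\tfrac{n_+}{\rho_+}\big)\sqrt{(\alpha-1)p_2'(n_+)}\Big\}.
\end{equation}
They also obtained the sonic decay rate for $1\le\lambda<\lambda^*$, where $\lambda^*\in(2+2\sqrt2,5]$ depends on the far field. The purpose of this paper is to solve the existence problem at all amplitudes, to remove \eqref{old}, to find the exact range of $\lambda$, and to show that stability does not extend to all amplitudes.

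A steady-state $(\tr,\tu,\tn,\tv)(x)$ is a time-independent solution of \eqref{sys} with positive densities and with the boundary and far field values in \eqref{data}. It satisfies $\tr\tu=\rho_+u_+$ and $\tn\tv=n_+u_+$. This forces $u_+<0$, which we assume from now on. Put
\[
U=-\tu,\quad V=-\tv,\quad U_\pm=-u_\pm,\quad \delta=|u_--u_+|,\quad j_1=\rho_+U_+,\quad j_2=n_+U_+,
\]
\[
f(s)=j_1s+p_1(j_1/s),\qquad g(s)=j_2s+p_2(j_2/s),\qquad h=f+g.
\]
Then $\tr=j_1/U$, $\tn=j_2/V$, and the steady-state solves the boundary value problem (BVP)
\begin{equation}\label{bvp}
\left\{\begin{aligned}
&\mu U''+f'(U)U'=\tn(U-V),\qquad (\tn V')'+g'(V)V'=-\tn(U-V),\\
&U(0)=V(0)=U_-,\qquad U(\infty)=V(\infty)=U_+ .
\end{aligned}\right.
\end{equation}
The Mach number is
\[
M_+=\frac{|u_+|}{c_+},\qquad c_+^2=\frac{\rho_+p_1'(\rho_+)+n_+p_2'(n_+)}{\rho_++n_+}.
\]
The functions $f,g,h$ are strictly convex and tend to $\infty$ at $0$ and at $\infty$, and $h'(U_+)$ has the sign of $M_+-1$. For $M_+\ge1$ let $U_*$ be the smallest root of $h(s)=h(U_+)$. Thus $U_*<U_+$ if $M_+>1$, and $U_*=U_+$ if $M_+=1$.

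\begin{thm}\label{T1}
Let $\delta>0$ be arbitrary. The BVP \eqref{bvp} has a positive solution if and only if
\begin{equation}\label{cond}
M_+\ge1\quad\text{and}\quad |u_-|>U_* .
\end{equation}
The solution is unique, and $\tu,\tv$ are strictly monotone.
\end{thm}

\begin{rmk}
Theorem 1.1 of \cite{LZZ} asserts existence also for $M_+<1$, provided $u_-$ lies in a set $\Omega_-$. By Theorem \ref{T1} there is no such $u_-\ne u_+$. The stable manifold is a curve in that case, and it does not meet the constraint $\tu(0)=\tv(0)$ away from the equilibrium.
\end{rmk}

Write $z=(\phi,\psi,\bph,\bps)=(\rho-\tr,u-\tu,n-\tn,v-\tv)$. We always assume the compatibility condition $\psi_0(0)=\bps_0(0)=0$ for the initial value $z_0$.

\begin{thm}\label{T2}
Assume \eqref{cond}. There are $\ve_0,C>0$ such that, if $\|z_0\|_{H^1}+\delta\le\ve_0$, the IBVP \eqref{sys}--\eqref{data} has a unique global solution with $z\in C([0,\infty);H^1)$ and
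\[
\sup_{t\ge0}\|z(t)\|_{H^1}^2+\int_0^\infty\|(z_x,\psi_{xx},\bps_{xx},\psi-\bps)\|^2dt\le C\|z_0\|_{H^1}^2,\qquad \lim_{t\to\infty}\|z(t)\|_{L^\infty}=0 .
\]
\end{thm}
The new case here is $M_+=1$ without \eqref{old}. For $M_+=1$ we set
\begin{equation}\label{const}
\beta=f'(U_+)=-g'(U_+),\quad \mu_*=\mu+n_++\frac{\beta^2}{n_+},\quad a=\frac{h''(U_+)}{2\mu_*},\quad y_0=\frac1{a\delta},\quad y=x+y_0,
\end{equation}
and we use the weighted norms $\|z\|_\nu=\|y^{\nu/2}z\|_{L^2}$ and $\|z\|_{H^1_\nu}=\|(z,z_x)\|_\nu$.

\begin{thm}\label{T3}
Let $M_+=1$ and $u_-<u_+$. There is $\ve_1>0$ such that the following holds when $\|z_0\|_{H^1_1}+\delta\le\ve_1$.
\begin{itemize}
\item[(i)] If $1\le\lambda<7$ and $z_0\in H^1_\lambda$, then for $0\le\nu\le\lambda$
\begin{equation}\label{rate}
\|z(t)\|_{H^1_\nu}\le C_\lambda\|z_0\|_{H^1_\lambda}(1+t)^{-(\lambda-\nu)/4},
\end{equation}
with $C_\lambda$ independent of $\delta$ and $z_0$.
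\item[(ii)] If $\lambda\ge7$ and $0\le\nu<7$, no constant makes \eqref{rate} true for all small $z_0\in C_c^\infty$. Moreover, there are arbitrarily small $z_0\in C^\infty_c$ with $\limsup_{t\to\infty}t^{(7-\nu)/4}\|z(t)\|_\nu>0$ for all $\nu\in[0,7)$.
\end{itemize}
\end{thm}

\begin{rmk}
The weight $y$ is comparable to the weight $\sigma^{-1}$ of \cite{LZZ}. Smallness is required there in $H^1_\lambda$, and here only in $H^1_1$. Part (i) is consistent with \cite{KK}: we use a Lyapunov functional which is equivalent to the squared weighted norm but is non-local.
\end{rmk}

In view of Theorems \ref{T1} and \ref{T2}, one would like every steady-state to be stable. This is false.

\begin{thm}\label{T4}
Fix any $\mu,A_1,\gamma,\alpha,\rho_+,n_+$ as above and any integer $N\ge1$. There are $A_2,u_+,u_-$ satisfying \eqref{cond}, with $M_+>1$, for which the linearization of \eqref{sys} at the steady-state has at least $N$ eigenvalues of positive real part. This steady-state is nonlinearly unstable: there are $\ve_*>0$ and data $z_0$, arbitrarily small in $H^1$, whose solutions satisfy $\|z(T)\|_{L^2}\ge\ve_*/2$ at some time $T$.
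\end{thm}

\begin{rmk}
We do not determine which large steady-states are stable, and we do not treat large initial perturbations.
\end{rmk}

We now describe the ideas. The derivative of a steady-state, and the difference of two steady-states, solve cooperative tridiagonal systems. Theorem \ref{T1} follows from the sign properties of such systems, which go back to Smillie \cite{Sm}. For Theorem \ref{T2} we start from the relative energy identity of \cite{KNZ,LZZ}. The quadratic form which led to \eqref{old} is positive in the sonic direction, and a bounded increasing weight controls the other directions.

The number $7$ has a simple explanation. Formally, the sonic mode obeys $\psi_t=\mathrm{const}\cdot(\psi_x+2\psi/y)_x$, so that $\psi/y$ solves the radial heat equation in dimension five. The conserved moment behaves like $\int y^3\psi\,dx$, and this is bounded by $\|\psi\|_\lambda$ exactly when $\lambda>7$. We construct the corresponding moment for the full system. A variant of the classical anti-derivative method, applied to its density, then gives the decay for $\lambda<7$.

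Theorem \ref{T4} is proved in a limit where the first phase is pressureless and the second contains a shock. Behind the shock the drag amplifies waves of frequency $\omega$ by a factor $e^{c\sqrt\omega}$, and the second phase carries a signal from the boundary back to the shock. The amplification resembles the acoustic instability of Drury--Falle \cite{DF}. The passage to nonlinear instability is a bootstrap in the manner of Guo--Strauss \cite{GS}.

\medskip\noindent\textbf{Notation.}
$\|\cdot\|$ is the norm of $L^2(\mathbb R_+)$. The letters $c,C$ denote positive constants, independent of small $\delta$ in Sections 2--4, and $\asymp$ means comparability up to such constants. We put
\[
q=\rho u-\tr\tu,\qquad \bq=nv-\tn\tv,\qquad \varpi=|U-V|+|U'|+|V'|+|U''|+|V''|.
\]

Section 2 proves Theorem \ref{T1} and describes small steady-states. Sections 3, 4 and 5 prove Theorems \ref{T2}, \ref{T3} and \ref{T4}.

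\section{Existence of Steady-State}
Let $(U,V)$ solve \eqref{bvp}. The derivative of $\mu U'+f(U)$ tends to $0$, and its mean over $(x,x+1)$ tends to $f(U_+)$. Hence $U'\to0$, and likewise $V'\to0$. The sum $\mu U'+\tn V'+f(U)+g(V)$ is constant, and so equals $h(U_+)$. Thus, with $I:=\mu U'+f(U)-f(U_+)$,
\begin{equation}\label{ode}
\mu U'=f(U_+)-f(U)+I,\qquad I'=\tn(U-V),\qquad \tn V'=g(U_+)-g(V)-I,\qquad I(\infty)=0 .
\end{equation}

\begin{lem}\label{Lsign}
Let $0<R\le\infty$, and let $X\not\equiv0$ solve
\[
X_1'=a_1X_1+b_1X_2,\qquad X_2'=b_2X_1+b_3X_3,\qquad X_3'=a_3X_3+b_4X_2
\]
on $[0,R)$, with continuous coefficients and $b_i>0$. Suppose $X_2\to0$ as $x\to R$. Then $X$ never lies in the closed positive or the closed negative octant. If also $X_2(0)=0$, then $X_1X_3<0$ on $[0,R)$.
\end{lem}
\begin{proof}
Both octants are forward invariant. In the positive one, $X_2$ is non-negative and non-decreasing, so it vanishes identically. Then $X_1=X_3=0$ by the second equation, a contradiction. The negative octant is symmetric.

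If $X_2(0)=0$, it follows that $X_1X_3<0$ at $0$, say $X_1>0>X_3$. Suppose $X_1X_3$ has a first zero. If $X_1=0$ there, then $X_1'\le0$, so $X_2\le0$ and $X$ is in the negative octant. If $X_3=0$ there, then $X_3'\ge0$, so $X_2\ge0$ and $X$ is in the positive octant. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Monotonicity.} Lemma \ref{Lsign} applies to $X=(U',U-V,-\tn V')$. Hence $U'$ and $V'$ both have the strict sign of $U_+-U_-$.

\emph{Necessity.} Let $U_-<U_+$. Then \eqref{ode} at $x=0$ gives $h(U_+)-h(U_-)=\mu U'+\tn V'>0$. By convexity, $M_+>1$ and $U_->U_*$.

Let $U_->U_+$, so that $U,V>U_+$ and $U',V'<0$. We must exclude $h'(U_+)<0$. In that case one of $f'(U_+)$, $g'(U_+)$ is negative. Suppose $g'(U_+)<0$. For large $x$, \eqref{ode} and $h(V)<h(U_+)$ give
\[
f(U)-f(U_+)>I>g(U_+)-g(V)>\max\{0,\ f(V)-f(U_+)\}.
\]
Since $f$ is convex, $U\notin[U_+,V]$, that is, $U>V$. So $I>0$ and $I'>0$ for large $x$, contradicting $I(\infty)=0$. If $f'(U_+)<0$, exchange the two phases and replace $I$ by $-I$.

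\emph{Existence.} Assume \eqref{cond}, and let $\mathcal I$ be the closed interval with endpoints $U_\pm$. Given $(U^0,V^0)\in C([0,R];\mathcal I^2)$, freeze the coefficients in \eqref{bvp} as $f'(U^0)$, $g'(V^0)$ and $j_2/V^0$. Impose $U=V=U_-$ at $0$ and $U=V=U_+$ at $R$.

By Lemma \ref{Lsign}, a non-constant solution of these linear equations with $U=V$ at both ends has $U'V'>0$ on $[0,R)$. So the homogeneous problem has only the zero solution. Our problem therefore has a unique solution, which is monotone with values in $\mathcal I$. As $\int(|U'|+|V'|)=2\delta$, the equations bound $U',V'$ uniformly, also in $R\ge1$. Schauder's theorem gives a solution of the nonlinear problem on $[0,R]$.

Along a sequence $R\to\infty$, these solutions converge in $C^2_{\rm loc}$ to a monotone solution on $\mathbb R_+$. Its two components have the same limit $U_\infty\in\mathcal I$, because otherwise $\mu U'+f(U)$ would be unbounded. Evaluating the constant $E_R=\mu U'+\tn V'+f(U)+g(V)$ at $x=R$ gives $(E_R-h(U_+))(U_+-U_-)\ge0$. As in the derivation of \eqref{ode}, $\lim E_R=h(U_\infty)$. But \eqref{cond} implies $(h(s)-h(U_+))(U_+-U_-)<0$ for all $s\in\mathcal I\setminus\{U_+\}$. Hence $U_\infty=U_+$.

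\emph{Uniqueness.} For two solutions put $X=(U_1-U_2,\ I_1-I_2,\ \log V_2-\log V_1)$. Since $\tn V'=j_2(\log V)'$ and $I'=j_2(U/V-1)$, the mean value theorem shows that $X$ solves a system as in Lemma \ref{Lsign}. As $X(0)=(0,X_2(0),0)$ lies in one of the two octants, $X\equiv0$.
\end{proof}

\begin{lem}\label{Lprof}
Assume \eqref{cond} and let $\delta$ be small. If $M_+>1$, then $\varpi\le C\delta e^{-cx}$. If $M_+=1$, then $\varpi\le Cy^{-2}$ and
\begin{equation}\label{prof}
U,V=U_++\frac1{ay}+O(y^{-3/2}),\qquad \tu_x,\tv_x=\frac1{ay^2}+O(y^{-5/2}+\delta^2e^{-cx}).
\end{equation}
\end{lem}
\begin{proof}
By monotonicity, $|U-U_+|+|V-U_+|+|I'|\le C\delta$. Averaging the first equation of \eqref{ode} over unit intervals gives $|I|\le C\delta$. So the orbit $(U,I,V)$ stays within $O(\delta)$ of the equilibrium $(U_+,0,U_+)$. The Jacobian there is tridiagonal, and opposite off-diagonal entries have positive product. Its eigenvalues are therefore real and simple. They solve
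\[
\kappa(\mu\kappa+f')(n_+\kappa+g')=n_+\big((\mu+n_+)\kappa+h'\big),
\]
with $f',g',h'$ taken at $U_+$. If $M_+>1$, none of them is zero, and the stable manifold theorem gives the claim.

If $M_+=1$, the eigenvalues are $\kappa_-<0<\kappa_+$ and $0$, and the center direction is $(1,\beta,1)$. Parametrize a center manifold by $\sigma=U-U_+$. On it $\sigma'=O(\sigma^2)$, and the second equation of \eqref{ode} gives $n_+(U-V)=\beta\sigma'+O(\sigma^3)$. The sum of the other two equations gives
\[
(\mu+n_+)\sigma'=-\tfrac12h''(U_+)\sigma^2-\beta(U-V)+O(\sigma^3).
\]
Hence $\sigma'=-a\sigma^2+O(\sigma^3)$.

An orbit that stays near the equilibrium lies on the stable fibre of an orbit in the center manifold, and approaches that orbit exponentially \cite{Va}. The stable eigenvector has $U\ne V$. Indeed, otherwise it has $I=0$ and $(\mu\kappa_-+\beta)U=(n_+\kappa_--\beta)U=0$, and so it vanishes. The fibres are thus transversal to the plane $\{U=V\}$, while $U-V=O(\sigma^2)$ on the center manifold. Since $U(0)=V(0)$, our orbit is a center orbit with $\sigma(0)=\delta+O(\delta^2)$, plus $O(\delta^2e^{-cx})$. By \eqref{ode} the same error bound holds for the derivatives. Finally $1/\sigma=ay+O(1+\log(y/y_0))$, and the estimates follow.
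\end{proof}

\section{Nonlinear stability of steady-states}
As in \cite{KNZ,LZZ}, we use the standard local theory. There is a unique solution with $z\in C([0,T];H^1)$ and $\psi,\bps\in L^2(0,T;H^2)$, and it continues as long as $\|z\|_{H^1}$ is small. The identities below are justified by mollification. Finite weighted norms stay finite on bounded time intervals, as one sees by first truncating the weight. In this section we assume a priori that $\|z(t)\|_{H^1}\le\ve$, with $\ve$ small.

We begin with the derivatives. Following Kanel' and Bresch--Desjardins, we combine the density gradient with the velocity.

\begin{lem}\label{Lhigh}
Let either $\nu=0$ and the steady-state be arbitrary, or $0\le\nu\le9$, $M_+=1$ and $\delta$ be small. There is a functional $H_\nu$ with $c\|z_x\|_\nu^2-C\|z\|_\nu^2\le H_\nu\le C\|z\|_{H^1_\nu}^2$ and
\begin{equation}\label{high}
\frac{d}{dt}H_\nu+c\|(z_x,\psi_{xx},\bps_{xx})\|_\nu^2\le C\|(\psi_x,\bps_x,\psi-\bps)\|_\nu^2+C\int y^\nu\Big(\varpi+\frac\nu{y^2}\Big)|z|^2dx .
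\end{equation}
For $\nu=0$ the weight is absent, and $\ve,c,C$ depend only on bounds for the steady-state.
\end{lem}
\begin{proof}
Put
\[
s=\mu\Big(\frac{\rho_x}{\rho^2}-\frac{\tr_x}{\tr^2}\Big),\qquad \bar s=\frac{n_x}n-\frac{\tn_x}{\tn},\qquad T=\mu\psi_{xx},\qquad \bar T=(n\bps_x)_x+n\tv_x\bar s .
\]
The mass equations give $\rho(\partial_t+u\partial_x)(\rho_x/\rho^2)=-u_{xx}$ and $n(\partial_t+v\partial_x)(n_x/n)=-(nv_x)_x$. Subtracting the steady equations, we obtain
\begin{equation}\label{spsi}
\rho(s_t+us_x)=-T+O(\varpi|z|),\qquad \rho(\psi_t+u\psi_x)+p_1'(\rho)\phi_x=T+O(|\psi-\bps|+\varpi|z|).
\end{equation}
The same equations hold with $(n,v,\bar s,\bph,\bps,p_2,\bar T)$ in place of $(\rho,u,s,\phi,\psi,p_1,T)$. So $e=\rho(s^2/2+s\psi)$ satisfies
\[
e_t+(ue)_x+p_1'(\rho)\phi_xs+\psi T=O\big(|s||\psi-\bps|+\varpi|z|(|s|+|z|)\big),
\]
and similarly for $\bar e=n(\bar s^2/2+\bar s\bps)$. Here $\phi_x=\rho^2s/\mu+O(\varpi|z|)$ and $\bph_x=n\bar s+O(\varpi|z|)$.

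Multiply by $y^\nu$ and integrate, integrating $\psi T$ and $\bps(n\bps_x)_x$ by parts. As $u,v<0$, the terms $s^2,\bar s^2$ in the fluxes have the good sign, both at $x=0$ and against the derivative of the weight. By Cauchy's inequality, $\frac d{dt}\int y^\nu(e+\bar e)+c\|(\phi_x,\bph_x)\|_\nu^2$ is bounded by the right side of \eqref{high}.

Next multiply the second equation of \eqref{spsi} by $-y^\nu\psi_{xx}/\rho$, and its counterpart by $-y^\nu\bps_{xx}/n$. There is no boundary term, since $\psi_t=\bps_t=0$ at $x=0$. In the terms $\nu y^{\nu-1}\psi_t\psi_x$ and $\nu y^{\nu-1}\bps_t\bps_x$ we substitute the equations. The only product of two derivatives in the equations is $\bph_x\bps_x$, and
\[
\|\bph_x\bps_x\|_\nu\le\|\bph_x\|\,\|y^{\nu/2}\bps_x\|_{L^\infty}\le C\ve\|(\bps_x,\bps_{xx})\|_\nu.
\]
Thus
\[
\frac d{dt}\|(\psi_x,\bps_x)\|_\nu^2+c\|(\psi_{xx},\bps_{xx})\|_\nu^2\le C\|(z_x,\psi-\bps,\varpi z)\|_\nu^2 .
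\]
Adding a small multiple of this to the previous estimate proves the lemma.
\end{proof}

We turn to the basic energy. Let
\[
E_1=\rho\Big(\frac{\psi^2}2+\int_{\tr}^\rho\frac{p_1(r)-p_1(\tr)}{r^2}dr\Big),\qquad
E_2=n\Big(\frac{\bps^2}2+\int_{\tn}^n\frac{p_2(r)-p_2(\tn)}{r^2}dr\Big),
\]
so that $E=E_1+E_2\asymp|z|^2$. The relative energy identity, as in \cite[Section 3]{LZZ}, is
\begin{equation}\label{ent}
E_t+(G-G_0)_x+\mu\psi_x^2+n\bps_x^2+n(\psi-\bps)^2+R=-\bph\,\tv_x\bps_x-\bph(\tv-\tu)(\bps-\psi),
\end{equation}
where
\begin{align*}
G&=uE_1+vE_2+(p_1(\rho)-p_1(\tr))\psi+(p_2(n)-p_2(\tn))\bps,\qquad G_0=\mu\psi\psi_x+n\bps\bps_x+\bph\bps\,\tv_x,\\
R&=\tu_x\Big[\rho\psi^2+p_1(\rho)-p_1(\tr)-p_1'(\tr)\phi-\frac{f'(U)}{\tr}\phi\psi\Big]
+\tv_x\Big[n\bps^2+p_2(n)-p_2(\tn)-p_2'(\tn)\bph-\frac{g'(V)}{\tn}\bph\bps\Big].
\end{align*}
At $x=0$ we have $G_0=0$ and $-G\ge c|z|^2$.

\begin{lem}\label{Lforms}
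If $M_+=1$ and $\delta,\ve$ are small, then
\begin{align}
-G&\ge c(q^2+\bq^2)-C|z|\big(|\psi-\bps|+|z|/y+|z|^2\big),\label{G}\\
R&\ge y^{-2}\big[c|z|^2-C\big(q^2+\bq^2+(\psi-\bps)^2\big)\big]-C\delta^2e^{-cx}|z|^2 .\label{R}
\end{align}
\end{lem}
\begin{proof}
We have
\begin{equation}\label{phiq}
\phi=(\tr\psi-q)/U+O(|z|^2),\qquad \bph=(\tn\bps-\bq)/V+O(|z|^2).
\end{equation}
Substitution in the Taylor expansion of $G$ gives
\[
-G=\tfrac12\big(f'(U)\psi^2+g'(V)\bps^2\big)+\frac{p_1'(\tr)}{2j_1}q^2+\frac{p_2'(\tn)}{2j_2}\bq^2+O(|z|^3).
\]
Since $f'(U)=\beta+O(1/y)$ and $g'(V)=-\beta+O(1/y)$, this proves \eqref{G}.

By \eqref{prof}, $R=Q(z)/(ay^2)+O\big(y^{-5/2}+y^{-2}|z|+\delta^2e^{-cx}\big)|z|^2$, where
\[
Q=\rho_+\psi^2+n_+\bps^2+\tfrac12p_1''(\rho_+)\phi^2+\tfrac12p_2''(n_+)\bph^2-\frac\beta{\rho_+}\phi\psi+\frac\beta{n_+}\bph\bps .
\]
On the line $\{U_+\phi=\rho_+\psi,\ U_+\bph=n_+\bps,\ \psi=\bps\}$ the last two terms cancel, so $Q$ is positive there. Therefore $Q$ becomes positive definite after adding a large multiple of $(\rho_+\psi-U_+\phi)^2+(n_+\bps-U_+\bph)^2+(\psi-\bps)^2$. Together with \eqref{phiq}, this gives \eqref{R}.
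\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $M_+=1$. Multiply \eqref{ent} by $W=1-K/y$ and integrate. The constant $K$ is fixed so large that the term $cKy^{-2}(q^2+\bq^2)$, which comes from $-W'G$ by \eqref{G}, dominates the corresponding negative term in \eqref{R}. Then we take $\delta$ small, so that $W\ge1/2$.

The other terms from $W'(G-G_0)$, the term $y^{-2}(\psi-\bps)^2$ in \eqref{R}, and the right side of \eqref{ent} are all bounded by
\[
C_K(\delta+\ve)\big(|z|^2/y^2+\psi_x^2+\bps_x^2+(\psi-\bps)^2\big).
\]
Also $\int e^{-cx}|z|^2\le C(|z(t,0)|^2+\|z_x\|^2)$. Hence
\[
\frac d{dt}\int WE\,dx+c\big(|z(t,0)|^2+\|(\psi_x,\bps_x,\psi-\bps,z/y)\|^2\big)\le C\delta^2\|z_x\|^2 .
\]
Add a small fixed multiple of \eqref{high} with $\nu=0$. For small $\delta$ we obtain a functional $F_0\asymp\|z\|_{H^1}^2$ with
\begin{equation}\label{F0}
\frac d{dt}F_0+c\|(d,\psi_{xx},\bps_{xx})\|^2\le0,\qquad\text{where}\quad d:=|z_x|+|\psi-\bps|+|z|/y .
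\end{equation}
If $M_+>1$, take $W=1$ and use $\int\varpi|z|^2\le C\delta(|z(t,0)|^2+\|z_x\|^2)$. This gives \eqref{F0} without the term $|z|/y$.

Estimate \eqref{F0} closes the a priori assumption, and yields the global solution and the stated bound. The equations then show that $z_t\in L^2(0,\infty;L^2)$. So $z$ is uniformly continuous in time with values in $L^2$, and by interpolation with values in $L^\infty$. Since $\|z\|_{L^\infty}^4\le4\|z\|^2\|z_x\|^2$ is integrable in time, it tends to zero.
\end{proof}

\section{Time convergence rates}
In this section $M_+=1$, $\delta$ is small, and we assume a priori that $\|z(t)\|_{H^1_1}\le\ve$. Put
\[
\cD_\nu=\|d\|_\nu^2+\|(q,\bq)\|_{\nu-1}^2,\qquad \theta=(y_0/y)^{1/2}.
\]
Sobolev's inequality gives $\|y^{(\nu-1)/2}z\|_{L^\infty}\le C\|d\|_\nu$, and therefore
\begin{equation}\label{nl}
\big\||z|(|z|+|z_x|)\big\|_\nu\le C\ve\,\cD_\nu^{1/2},\qquad 1\le\nu\le9 .
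\end{equation}

\begin{lem}\label{LF}
For $1\le\nu\le9$ there is a functional $F_\nu\asymp\|z\|_{H^1_\nu}^2$ such that
\begin{equation}\label{Fnu}
\frac d{dt}F_\nu+c\,\cD_\nu\le C\|z\|_{\nu-2}^2 .
\end{equation}
\end{lem}
\begin{proof}
Multiply \eqref{ent} by $y^\nu$ and integrate. Use \eqref{G}, the bound $|R|\le Cy^{-2}|z|^2$, and Cauchy's inequality. By \eqref{nl}, the cubic term satisfies $\int y^{\nu-1}|z|^3\le C\ve\cD_\nu$. Then add a small multiple of \eqref{high}.
\end{proof}
It remains to control the right side of \eqref{Fnu}.

\subsection{An almost conserved moment}
In conservative form the perturbation equations are
\begin{equation}\label{cons}
\phi_t+q_x=0,\qquad q_t+\Pi_x=\Gamma,\qquad \bph_t+\bq_x=0,\qquad \bq_t+\bar\Pi_x=-\Gamma .
\end{equation}
Here $\Pi,\bar\Pi$ are the perturbations of the two momentum fluxes, including viscosity, and $\Gamma=n(\bps-\psi)+\bph(U-V)$. By \eqref{phiq},
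\begin{equation}\label{flux}
\begin{aligned}
\Pi&=-kq-f'(U)\psi-\mu\psi_x+O(|z|^2),& k&=U+p_1'(\tr)/U,\\
\bar\Pi&=-\bar k\bq-g'(V)\bps-(\tn\bps)_x+O(|z|^2+|z||z_x|),& \bar k&=V+p_2'(\tn)/V+V'/V,\\
\Gamma&=\tn\big(\tfrac UV\bps-\psi\big)+\big(1-\tfrac UV\big)\bq+O(|z|^2).
\end{aligned}
\end{equation}

\begin{lem}\label{Ladj}
There is a solution of
\begin{equation}\label{adj}
\mu B''-f'(U)B'=\tn(B-\bar B),\qquad \tn\bar B''-g'(V)\bar B'=-\tn\tfrac UV(B-\bar B),\qquad B(0)=\bar B(0)=0,
\end{equation}
such that $(B',\bar B',B-\bar B)=3y^2\big[(1,1,-\beta/n_+)+O(\theta)\big]$. In particular $B,\bar B=y^3(1+O(\theta))$.
\end{lem}
\begin{proof}
The vector $Y=(B',\bar B',B-\bar B)$ should solve a first order system. Its matrix is within $O(1/y)$ of a constant matrix and has derivative $O(y^{-2})$. The characteristic equation is
\[
\kappa(\mu\kappa-f'(U))(\tn\kappa-g'(V))=\tn\Big[\big(\tn+\tfrac UV\mu\big)\kappa-g'(V)-\tfrac UVf'(U)\Big].
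\]
By \eqref{prof} and \eqref{const},
\begin{equation}\label{fg}
f'(U)+g'(V)=2\mu_*/y+O(y^{-3/2}).
\end{equation}
So the eigenvalues are $\kappa_0=2/y+O(y^{-3/2})$, $\kappa_1\le-c$ and $\kappa_2\ge c$. The limiting eigenvector for $\kappa_0$ is $(1,1,-\beta/n_+)$. The limiting eigenvector for $\kappa_1$ has non-zero third component, by the argument used in Lemma \ref{Lprof}.

After diagonalization the system becomes $Z'=[\operatorname{diag}(2/y,\kappa_1,\kappa_2)+O(y^{-3/2})]Z$. The remainder has $L^1$ norm $O(y_0^{-1/2})$, so the contraction argument in Levinson's theorem \cite[Chapter 3]{CL} applies uniformly in $\delta$. It gives the two solutions
\[
y^2\big[(1,0,0)+O(y^{-1/2})\big],\qquad e^{\int_0^x\kappa_1}\big[(0,1,0)+O(y_0^{-1/2})\big].
\]
Take three times the first, and subtract an $O(y_0^2)$ multiple of the second so that $Y_3(0)=0$. Since $e^{-cx}\le C\theta$, the functions $B=\int_0^xY_1$ and $\bar B=\int_0^xY_2$ are as required.
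\end{proof}

Define $A,\bar A$ by
\[
A'=kB',\qquad \bar A'=\bar k\bar B'-(1-U/V)(B-\bar B),\qquad A(0)=\bar A(0)=0.
\]
Since $k',\bar k'=O(y^{-2})$, both $A-kB$ and $\bar A-\bar k\bar B$ are $O(y^2)$. Put
\[
m(t,x)=\int_0^x(A\phi+Bq+\bar A\bph+\bar B\bq)\,dx' .
\]
Differentiate in $t$, use \eqref{cons}--\eqref{flux}, and integrate by parts. Under the integral, the coefficients of $q,\bq$ vanish by the definition of $A,\bar A$, and those of $\psi,\bps$ vanish by \eqref{adj}. All terms at $x=0$ vanish too. Hence
\begin{equation}\label{mt}
m_t=-(Aq+B\Pi+\bar A\bq+\bar B\bar\Pi)-\mu B'\psi-\tn\bar B'\bps+\cN,\qquad |\cN|\le C\int_0^xy^2|z|(|z|+|z_x|)\,dx' .
\end{equation}

\begin{lem}\label{LP}
For $1\le\lambda<7$ there is a functional $0\le\cP_\lambda\le C_\lambda\|z\|_{H^1_\lambda}^2$ such that, for every $\eta\in(0,1)$,
\begin{equation}\label{P}
\frac d{dt}\cP_\lambda+c\|z\|_{\lambda-2}^2\le C(\eta+\ve^2)\cD_\lambda+C_\eta y_0^\lambda\|d\|^2+C_{\lambda,\eta}\|z\|_{-1}^2\cP_\lambda .
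\end{equation}
The constants $c,C,C_\eta$ do not depend on $\lambda$.
\end{lem}
\begin{proof}
Let $r_1$ denote any function with
\[
|r_1|\le C\big(\theta d+(|q|+|\bq|)/y+|z|(|z|+|z_x|)\big),
\]
and let $r_0$ denote any function of the form $yr_1$. For example, $q$, $\bq$, $z_x$, $\psi-\bps$, $\theta z$ and $|z|^2$ are of type $r_0$. Splitting the integral at $y=y_0/\eta$ and using \eqref{nl}, we get
\begin{equation}\label{r}
\|r_1\|_\lambda^2+\|r_0\|_{\lambda-2}^2\le C(\eta+\ve^2)\cD_\lambda+C_\eta y_0^\lambda\|d\|^2 .
\end{equation}

\emph{Step 1: a scalar equation.} Insert \eqref{flux} in \eqref{mt}. This gives
\[
m_t=\big[Bf'(U)+\bar Bg'(V)-3(\mu+n_+)y^2\big]\psi+\beta B(\psi-\bps)+y^3(\mu\psi_x+n_+\bps_x+r_1)+\cN .
\]
Write $Bf'+\bar Bg'=B(f'+g')-(B-\bar B)g'$. By \eqref{fg} and Lemma \ref{Ladj}, the bracket equals
\[
y^2\big(2\mu_*-3\beta^2/n_+-3(\mu+n_+)+O(\theta)\big)=y^2(-\mu_*+O(\theta)).
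\]
Next, $n_+(\bps-\psi)=\Gamma+r_1=q_t+\Pi_x+r_1$. Also $\Pi=-\beta\psi+r_0$ and $(B/y^3)'=O(\theta/y)$, so that $B\Pi_x=y^3[(-\beta\psi+r_0)_x+r_1]$. Finally, $\bps_x=(\psi+r_0)_x$. Therefore the function $\hat m=m+(\beta/n_+)Bq$, which vanishes at $x=0$, satisfies
\begin{equation}\label{mhat}
\hat m_t=y^3\big[(\mu_*\psi+r_0)_x-\mu_*\psi/y+r_1\big]+\cN .
\end{equation}
By \eqref{phiq}, $z=(\rho_+/U_+,\,1,\,n_+/U_+,\,1)\psi+r_0$. Since $M_+=1$, it follows that
\begin{equation}\label{mx}
\hat m_x=y^3(\rho_*\psi+r_0),\qquad \rho_*:=\frac{k(\infty)\rho_++\bar k(\infty)n_+}{U_+}=2(\rho_++n_+).
\end{equation}

\emph{Step 2: the functional.} Put $\cP_\lambda=\frac12\|\hat m\|_{\lambda-8}^2$. For functions vanishing at $x=0$ and for $\nu<1$, Hardy's inequality states that $\|\hat m\|_{\nu-2}\le\frac2{1-\nu}\|\hat m_x\|_\nu$. We use it twice:
\[
\|\hat m\|_{\lambda-8}\le\frac2{7-\lambda}\|\hat m_x\|_{\lambda-6}\le C_\lambda\|z\|_{H^1_\lambda},\qquad \|\hat m\|_{\lambda-10}\le\frac2{9-\lambda}\|\hat m_x\|_{\lambda-8}.
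\]
Multiply \eqref{mhat} by $y^{\lambda-8}\hat m$, integrate by parts, and then eliminate $\psi$ by \eqref{mx}. We find
\[
\frac d{dt}\cP_\lambda+\frac{\mu_*}{\rho_*}\Big[\|\hat m_x\|_{\lambda-8}^2+\frac{(\lambda-4)(9-\lambda)}2\|\hat m\|_{\lambda-10}^2\Big]\le C\|\hat m_x\|_{\lambda-8}\|r_1\|_\lambda+\int y^{\lambda-8}|\hat m\,\cN|\,dx .
\]
By the second Hardy inequality, the bracket is at least
\[
\min\Big\{1,\frac{1+\lambda}{9-\lambda}\Big\}\|\hat m_x\|^2_{\lambda-8}\ge\frac14\|\hat m_x\|_{\lambda-8}^2 .
\]
By \eqref{mx}, $\|z\|_{\lambda-2}\le C\|\hat m_x\|_{\lambda-8}+C\|r_0\|_{\lambda-2}$. For the last integral we use $\int_x^\infty y^{\lambda-8}|\hat m|\le C_\lambda\cP_\lambda^{1/2}y^{(\lambda-7)/2}$. Fubini's theorem then gives
\[
\int y^{\lambda-8}|\hat m\,\cN|\le C_\lambda\cP_\lambda^{1/2}\int y^{(\lambda-3)/2}|z|(|z|+|z_x|)\le C_\lambda\cP_\lambda^{1/2}\|z\|_{-1}\cD_\lambda^{1/2}.
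\]
Young's inequality and \eqref{r} now yield \eqref{P}.
\end{proof}

\subsection{Convergence rate of sonic steady-state}
\begin{proof}[Proof of Theorem \ref{T3}(i)]
Set $\mathcal F_\lambda=F_\lambda+K_1\cP_\lambda+K_2y_0^\lambda F_0$. Choose $K_1$ large, then $\eta$ and $\ve$ small, and then $K_2$ large. These choices do not depend on $\lambda$ or $\delta$. We have $\mathcal F_\lambda\asymp\|z\|_{H^1_\lambda}^2$ with constants depending only on $\lambda$. By \eqref{F0}, \eqref{Fnu} and \eqref{P},
\[
\frac d{dt}\mathcal F_\lambda+c\,\cD_\lambda\le C_\lambda\|z\|_{-1}^2\mathcal F_\lambda\le C_\lambda\cD_1\mathcal F_\lambda .
\]
For $\lambda=1$ the right side is at most $C\ve^2\cD_1$ and is absorbed. This closes the a priori assumption and gives $\int_0^\infty\cD_1\,dt\le C\ve_1^2$. For general $\lambda$, Gronwall's inequality then gives
\begin{equation}\label{unif}
\sup_{t\ge0}\|z(t)\|_{H^1_\lambda}^2+\int_0^\infty\cD_\lambda\,dt\le C_\lambda X^2,\qquad X:=\|z_0\|_{H^1_\lambda}.
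\end{equation}
Since $|z|+|z_x|\le yd$, H\"older's inequality gives $F_0\le C_\lambda\|d\|^{2\lambda/(\lambda+2)}X^{4/(\lambda+2)}$. So \eqref{F0} implies
\[
F_0'\le-c_\lambda X^{-4/\lambda}F_0^{1+2/\lambda},
\]
and hence $F_0\le C_\lambda X^2(1+t)^{-\lambda/2}$. Interpolation with \eqref{unif} proves \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Let $z_0\in H^1_9$ and put $\cM(t)=m(t,\infty)$. The local terms in \eqref{mt} are integrable in $x$, so they vanish at infinity along a sequence after integration in time. Using \eqref{unif} with $\lambda=4$, we get
\begin{equation}\label{Mcons}
|\cM(t)-\cM(0)|\le C\int_0^\infty\cD_4\,dt\le C\|z_0\|_{H^1_4}^2 .
\end{equation}
Fix $\nu\in[0,7)$, put $\vartheta=2/(9-\nu)$, and let $S$ be any finite number larger than $\limsup t^{(7-\nu)/4}\|z(t)\|_\nu$. By \eqref{Fnu} and H\"older's inequality,
\[
F_9'\le C\|z\|_7^2\le C\|z\|_\nu^{2\vartheta}F_9^{1-\vartheta}.
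\]
Since $\vartheta(7-\nu)/2=1-\vartheta$, integration gives $F_9\le C_\nu S^2t$ for large $t$. Splitting the integral at $y=R$ and optimizing in $R$, we obtain for large $t$
\[
|\cM(t)|\le C\int y^3|z|\,dx\le C_\nu\|z\|_\nu^\vartheta\|z\|_9^{1-\vartheta}\le C_\nu S .
\]
Together with \eqref{Mcons}, this shows that
\begin{equation}\label{lower}
\limsup_{t\to\infty}t^{(7-\nu)/4}\|z(t)\|_\nu\ge c_\nu\big(|\cM(0)|-C\|z_0\|_{H^1_4}^2\big).
\end{equation}

Take $z_0=\eta\,(y^{-4}\chi(\log y),0,0,0)$. Here $\chi$ is a smooth cutoff with $0\le\chi\le1$ and $|\chi'|\le2$, supported in $[R,2R+2]$ and equal to $1$ on $[R+1,2R+1]$. Then $q=-U\phi$ at $t=0$, and $A-UB=y^3(p_1'(\rho_+)/U_++O(\theta))$. So for large $R$ we have $\cM(0)\ge c\eta R$ and $\|z_0\|_{H^1_7}\le C\eta\sqrt R$. For small $\eta$, the right side of \eqref{lower} is therefore at least $c_\nu\sqrt R\,\|z_0\|_{H^1_7}>0$. This excludes \eqref{rate} for $\lambda>7$. As $R$ is arbitrary, it also excludes \eqref{rate} for $\lambda=7$.
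\end{proof}

\section{Instability of large steady-states}
Take $A_2=1/\ep$ with $\ep>0$ small, and measure $x,u,v$ in units of $\ep^{-1/2}$. Then \eqref{sys} keeps its form, with $p_2(n)=n^\alpha$ and with $p_1$ and both viscous terms multiplied by $\ep$. Time is not rescaled, so the eigenvalues do not change. We work in the new variables, where
\[
f(s)=j_1s+\ep p_1(j_1/s),\qquad g(s)=j_2s+(j_2/s)^\alpha,\qquad g'(V)=j_2(1-c_2^2/V^2),
\]
and $c_2=p_2'(\tn)^{1/2}$ is the sound speed of the second phase.

For $U_+>p_2'(n_+)^{1/2}$, define $V_*<V_s<U_+$ by $g'(V_s)=0$ and $g(V_*)=g(U_+)$. Note that $U_+-V_*\to0$ as $U_+\downarrow p_2'(n_+)^{1/2}$. So we can fix $U_+$, and then $U_-<V_*$ close to $V_*$, such that
\begin{equation}\label{choice}
U_+-U_-<p_2'(n_+)^{1/2},\qquad g(U_-)-g(U_+)<j_1(U_+-V_s).
\end{equation}
For small $\ep$ we have $h(U_-)<h(U_+)$, and hence $h'(U_+)>0$. Theorem \ref{T1} gives an increasing steady-state $(U_\ep,V_\ep)$. Define $x_\ep$ by $V_\ep(x_\ep)=V_s$.

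\subsection{The limit problem}
\begin{lem}\label{Llim}
Along a sequence $\ep\to0$, we have $x_\ep\to L\in(0,\infty)$, $U_\ep\to U$ locally uniformly in $(0,\infty)$, and $(V_\ep,\ep V_\ep')\to(V,0)$ boundedly and locally uniformly in $[0,\infty)\setminus\{L\}$. The limit equals $(U_+,U_+)$ for $x>L$. On $(0,L)$ it extends smoothly to $[0,L]$, with $U(L)=U_+$, $V(L)=V_*$ and
\begin{equation}\label{nonres}
U'>0,\qquad 0<V<c_2,\qquad 0<U-V<c_2\qquad\text{on }[0,L].
\end{equation}
Moreover $(x-x_\ep)g'(V_\ep)\ge0$ everywhere, and $|g'(V_\ep)|\ge c$ for $|x-x_\ep|\ge C\ep$.
\end{lem}
\begin{proof}
Equations \eqref{ode} hold with $\ep\mu U'$ and $\ep\tn V'$ on the left. As in Lemma \ref{Lprof}, $I_\ep$ is uniformly bounded and uniformly Lipschitz. Translate $x_\ep$ to the origin for the moment. By Helly's theorem we may assume that $x_\ep\to L\in[0,\infty]$ and that $(U_\ep,V_\ep,I_\ep)$ converges on $(-L,\infty)$. The limit satisfies, almost everywhere,
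\[
j_1(U-U_+)=I=g(U_+)-g(V),\qquad I'=\tn(U-V).
\]

To the right of the origin $V\in[V_s,U_+]$, so $I$ is both $\le0$ and $\ge0$. Thus $I=0$ and $U=V=U_+$ there. To the left, $V\in[U_-,V_s]$ and $I\le0$. This forces $V\le V_*$, with $V(0-)=V_*$. As $g'<0$ on $[U_-,V_*]$, the limit is smooth there. By \eqref{choice}, $U>V_s$. So $I'\ge c>0$, and $L<\infty$ because $I$ is bounded. The inequalities \eqref{nonres} follow, using \eqref{choice} and $\tn\ge n_+$.

At the boundary, $V_\ep'>0$ gives $I(-L)\le g(U_+)-g(U_-)<0$. Hence $L>0$ and $V(-L+)=U_-$. Monotonicity now gives the uniform convergence, and the third equation of \eqref{ode} gives the claims on $\ep V_\ep'$. Finally, $I_\ep$ is small near $x_\ep$ and $g(U_+)>g(V_s)$. So $V_\ep'\ge c/\ep$ while $V_\ep$ is near $V_s$. This proves the last assertion.
\end{proof}

By \eqref{cons}--\eqref{flux}, a linearized solution proportional to $e^{\zeta t}$ satisfies
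\begin{gather}
q'=-\zeta\phi,\qquad \Pi'=-\zeta q+\Gamma,\qquad \bq'=-\zeta\bph,\qquad \bar\Pi'=-\zeta\bq-\Gamma,\label{slow}\\
\ep\mu\psi'+f'(U)\psi=-\Pi-kq,\qquad \ep(\tn\bps)'+g'(V)\bps=-\bar\Pi-\bar k\bq .\label{fast}
\end{gather}
Here the coefficients are evaluated on $(U_\ep,V_\ep)$, and
\[
\phi=\frac{\tr\psi-q}U,\quad \bph=\frac{\tn\bps-\bq}V,\quad \Gamma=\bq+U\bph-\tn\psi,\quad k=U+\frac{\ep p_1'(\tr)}U,\quad \bar k=V+\frac{c_2^2+\ep V'}V .
\]
The \emph{limit system} is \eqref{slow}--\eqref{fast} with $\ep=0$ and with the coefficients given by Lemma \ref{Llim}. It is a linear ODE for $X=(q,\Pi,\bq,\bar\Pi)$. Solve it on $[0,L]$ with
\begin{equation}\label{jump}
X(L)=(0,-U_+,\zeta,U_+),\qquad\text{and put}\quad D(\zeta)=(\tn\bps)(0).
\end{equation}
The ODE is affine in $\zeta$, so $D$ is entire of order at most one.

\begin{lem}\label{Lev}
Every neighborhood of an isolated zero of $D$ contains an eigenvalue of the linearized problem, for all small $\ep$ in the sequence.
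\end{lem}
\begin{proof}
Let $\zeta$ range over a fixed disc. Given $X$, solve \eqref{fast} with $\psi(0)=0$ and $\bps(x_\ep)=V_\ep'(x_\ep)$. Since $f'\ge j_1/2$, Lemma \ref{Llim} gives
\[
(\psi,\bps)=(0,\chi_\ep)+\mathcal K_\ep X .
\]
Here $\mathcal K_\ep$ is an integral operator with kernel bounded by $C\ep^{-1}e^{-c|x-x'|/\ep}$. The function $\chi_\ep$ solves the homogeneous second equation, and $0<\chi_\ep\le C\ep^{-1}e^{-c|x-x_\ep|/\ep}$. The function $V_\ep'$ solves the same equation with the bounded right side $-I_\ep'$, and it agrees with $\chi_\ep$ at $x_\ep$. Thus
\begin{equation}\label{chi}
|\chi_\ep-V_\ep'|\le C .
\end{equation}

Integrate \eqref{slow} from $x=\infty$ and use the norm $\sup e^{\kappa x}|X|$. Once $\kappa\ep$ is small, the resulting affine map has Lipschitz constant at most $C/\kappa$, and its inhomogeneous term is bounded uniformly in $\ep$. For large fixed $\kappa$ we thus get a solution $X_\ep$, uniformly bounded in this norm and holomorphic in $\zeta$. Put $D_\ep(\zeta)=(\tn\bps)(0)$. If $D_\ep(\zeta)=0$, we have an exponentially decaying eigenfunction. It is non-trivial because $\bps(x_\ep)\ne0$.

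Away from $L$ the functions $X_\ep$ are equi-Lipschitz. Any limit point $X$ solves the limit system on $(0,L)$ and on $(L,\infty)$, because $\mathcal K_\ep$ acts as an approximate identity. For $\bps$ the algebraic relation is attained up to $x=0$, since its equation is integrated from $x_\ep$ towards $0$. On $(L,\infty)$ the coefficients are constant and $|X|\le Ce^{-\kappa x}$ with $\kappa$ large. Hence $X=0$ there.

The jump of $X$ at $L$ comes from $\chi_\ep$ alone. The coefficient of $\bps$ in \eqref{slow} is $j_2V_\ep^{-2}(0,U_\ep,-\zeta,-U_\ep)$. By \eqref{chi},
\[
\int j_2V_\ep^{-2}\chi_\ep\,dx\to\Delta:=\int_{V_*}^{U_+}j_2s^{-2}ds>0 .
\]
So $X(L-)=\Delta\,(0,-U_+,\zeta,U_+)$, and $D_\ep\to\Delta D$ pointwise and boundedly. The theorems of Vitali and Hurwitz finish the proof.
\end{proof}

\subsection{Unstable eigenvalues}
\begin{lem}\label{Lasym}
Let $\tau=\int_0^L(c_2-V)^{-1}dx$. For large $r>0$ and for real $\omega$ with $|\omega|$ large,
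\[
|D(r)|\asymp re^{\tau r},\qquad |D(i\omega)|\ge e^{c\sqrt{|\omega|}} .
\]
\end{lem}
\begin{proof}
\emph{Step 1: block form.} Put $\xi=\Pi+Uq=-j_1\psi$, $Y_1=(\xi,q)^T$ and $Y_2=(\bq,\bar\Pi)^T$. In the limit system, $\bph=(\bar\Pi+2V\bq)/(c_2^2-V^2)$. Define
\[
\bJ=\begin{pmatrix}1/U&0\\1/U^2&1/U\end{pmatrix},\qquad
\bM=-\begin{pmatrix}\frac{2V}{c_2^2-V^2}&\frac1{c_2^2-V^2}\\1&0\end{pmatrix},\qquad \bN=\bM-\frac1U .
\]
With the standard basis $e_1,e_2$, the limit system reads
\[
Y_1'=\zeta\bJ Y_1+(U'q+\Gamma)e_1,\qquad Y_2'=\zeta\bM Y_2-\Gamma e_2,\qquad \Gamma=\frac{\tn}{j_1}\xi-Ue_1^T\bN Y_2,
\]
and $\tn\bps=e_1^T(1-V\bM)Y_2$. The eigenvalues of $\bM$ are $1/(c_2+V)$ and $-1/(c_2-V)$. By \eqref{nonres} they differ from $1/U$, so $\bN$ is invertible.

As the spectra of $\bJ$ and $\bM$ are disjoint, we can decouple the two blocks in the usual way. Substitute $Y=(1+\zeta^{-1}T+\zeta^{-2}\tilde T)Z$, where $T,\tilde T$ are smooth and block off-diagonal, and solve two successive Sylvester equations. This gives
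\begin{equation}\label{Z}
\begin{aligned}
Z_1'&=\Big[\zeta\bJ+\begin{pmatrix}\tn/j_1&U'\\0&0\end{pmatrix}+O(\zeta^{-1})\Big]Z_1+O(\zeta^{-2})Z_2,\\
Z_2'&=[\zeta\bM+O(1)]Z_2+O(\zeta^{-2})Z_1 .
\end{aligned}
\end{equation}
The equations for $T$ are $\bJ T_{12}-T_{12}\bM=Ue_1e_1^T\bN$ and $\bM T_{21}-T_{21}\bJ=(\tn/j_1)e_2e_1^T$. Their solutions are
\[
T_{12}=-\begin{pmatrix}Ue_1^T\\U^{-1}e_1^T\bN^{-1}\end{pmatrix},\qquad T_{21}=\frac{\tn}{j_1}\bN^{-1}e_2e_1^T .
\]
Write $Z_1=(\hat\xi,\hat q)^T$. By \eqref{jump}, $Y_1(L)=(-U_+,0)^T$ and $Y_2(L)=(\zeta,U_+)^T$. Hence
\begin{equation}\label{ZL}
Z_1(L)=(0,b_1)^T+O(\zeta^{-1}),\qquad Z_2(L)=\zeta e_1+O(1),\qquad b_1=\frac{(\bN^{-1})_{11}}{U}\Big|_{x=L}.
\end{equation}
At the other end,
\begin{equation}\label{Dout}
D=\Big[e_1^T(1-V\bM)Z_2+\zeta^{-1}b_2\hat\xi+O(\zeta^{-2}|Z_1|)\Big]_{x=0},\qquad b_2=\frac{\tn}{j_1}\Big(1-\frac VU\Big)(\bN^{-1})_{12}.
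\end{equation}
Here $b_1\ne0$ because $\bN_{22}=-1/U\ne0$. Also $b_2\ne0$, because $\bN_{12}\ne0$ and $U\ne V$. Finally, the variables $w_\pm=\hat\xi\pm U\sqrt{U'}\,\zeta^{-1/2}\hat q$ satisfy
\[
w_\pm'=\frac{\zeta\pm\sqrt{\zeta U'}}U\,w_\pm+O\big(|w_+|+|w_-|+|\zeta|^{-2}|Z_2|\big).
\]

\emph{Step 2: dominant components.} Suppose $W'=(\operatorname{diag}(\mu_j)+O(1))W$ on $[0,L]$, with $|W(L)|\le C|W_1(L)|$ and $\re(\mu_j-\mu_1)\ge\Theta$ for $j\ne1$. The ratio $\varrho=|(W_j)_{j\ne1}|/|W_1|$ satisfies $-\varrho'\le-\Theta\varrho+C(1+\varrho)^2$. So, as $\Theta\to\infty$, the ratio stays bounded and
\begin{equation}\label{cone}
|W(x)|\asymp|W_1(x)|\asymp|W_1(L)|e^{-\int_x^L\re\mu_1},\qquad \varrho(0)\to0 .
\end{equation}
Let $\hat Z_2$ denote the coordinates of $Z_2$ in a smooth real eigenbasis of $\bM$. This change of variables only adds $O(1)$ to the matrix in \eqref{Z}.

\emph{Step 3: the real axis.} For $\zeta=r$, apply \eqref{cone} to $(w_\pm,\hat Z_2)$. The dominant component is the one with $\mu_1=-r/(c_2-V)$. Neither $e_1$ nor $e_2$ is an eigenvector of $\bM$. By \eqref{ZL}, the dominant component therefore has size $r$ at $x=L$. Moreover, $e_1^T(1-V\bM)$ does not vanish on the corresponding eigenvector. So \eqref{Dout} gives $|D(r)|\asymp re^{\tau r}$.

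\emph{Step 4: the imaginary axis.} For $\zeta=i\omega$, apply \eqref{cone} to $(w_-,w_+,\zeta^{-3/2}\hat Z_2)$. The dominant component is $w_-$, and $\Theta\asymp|\omega|^{1/2}$. By \eqref{ZL}, $|w_-(L)|\asymp|\omega|^{-1/2}$ and the other components are no larger in order. Thus
\[
|w_-(0)|\ge e^{c\sqrt{|\omega|}},\qquad \hat\xi(0)=(\tfrac12+o(1))w_-(0),\qquad \sup_x|Z_1|\le C|\omega|^{1/2}|w_-(0)| .
\]
Since $\bM$ has real distinct eigenvalues, the second equation of \eqref{Z} gives $|Z_2(0)|\le C|\omega|+C|\omega|^{-3/2}|w_-(0)|$. So the term $\zeta^{-1}b_2\hat\xi$ dominates in \eqref{Dout}, and the lower bound follows.
\end{proof}

\begin{lem}\label{Lzero}
$D$ has infinitely many zeros with $\re\zeta>0$.
\end{lem}
\begin{proof}
Suppose not. By Lemma \ref{Lasym}, $D$ then has only finitely many zeros in $\re\zeta\ge0$. Let $P$ be the monic polynomial with these zeros, counted with multiplicity. For small $b>0$ put
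\[
F(\zeta)=P(\zeta)e^{\tau\zeta+b\sqrt\zeta}/D(\zeta).
\]
This function is holomorphic in $\re\zeta>0$ and continuous on the closure. By Lemma \ref{Lasym}, it is bounded on the imaginary axis, and $|F(r)|\asymp r^{\deg P-1}e^{b\sqrt r}$ for large $r$.

Since $D$ has order at most one, there are arbitrarily large circles $|\zeta|=R$ on which $|D|\ge e^{-R^{3/2}}$ \cite[\S8.7]{Ti}. For $\eta>0$, the Phragm\'en--Lindel\"of principle in the two quadrants shows that $Fe^{-\eta\zeta}$ is bounded in the half plane. It is then bounded by $\sup_\omega|F(i\omega)|$. Letting $\eta\to0$ shows that $F$ is bounded, a contradiction.
\end{proof}

\subsection{Nonlinear instability}
\begin{proof}[Proof of Theorem \ref{T4}]
By Lemmas \ref{Lev} and \ref{Lzero}, we can fix $\ep$ such that there are $N$ distinct eigenvalues with positive real part. Write the perturbation equations as $z_t=\cL z+\mathcal R(z)$. For small $\|z\|_{H^1}$,
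\begin{equation}\label{rem}
\|\mathcal R(z)\|\le C\|z\|_{H^1}\big(\|z\|_{H^1}+\|(\psi_{xx},\bps_{xx})\|\big).
\end{equation}
The operator $\cL$ has domain $\{\phi,\bph\in H^1,\ \psi,\bps\in H^2\cap H^1_0\}$. By the standard linear theory it generates a $C_0$ semigroup $S(t)$ on $L^2$. Its growth bound $\omega_0$ is positive. Put $\Lambda=2\omega_0/3$.

Lemma \ref{Lhigh} with $\nu=0$ holds for this steady-state, and the same proof applies to the linearized equations. Using $\|\psi_x\|^2\le\|\psi\|\|\psi_{xx}\|$, it gives $H_0'+c(H_0+\|(\psi_{xx},\bps_{xx})\|^2)\le C\|z\|^2$. So the following holds for linear solutions and for small nonlinear solutions. If $\|z_0\|_{H^1}\le b$ and $\|z(t')\|\le be^{\Lambda t'}$ for $t'\le t$, then
\begin{equation}\label{damp}
\|z(t)\|_{H^1}^2+\int_{\max(t-1,0)}^t\|(\psi_{xx},\bps_{xx})\|^2dt'\le Cb^2e^{2\Lambda t}.
\end{equation}

We claim that $e^{-\Lambda t}\|S(t)z_1\|$ is unbounded for some compatible $z_1\in H^1$. Otherwise, the uniform boundedness principle gives $\|S(t)z_1\|\le Ce^{\Lambda t}\|z_1\|_{H^1}$ for all such $z_1$. For $z_1$ in the domain and $t\ge1$, \eqref{damp} then gives
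\[
\|S(t)\cL z_1\|^2\le C\int_{t-1}^t\|\cL S(t')z_1\|^2dt'\le Ce^{2\Lambda t}\|z_1\|_{H^1}^2 .
\]
For $\zeta_0$ in the resolvent set, it follows that $\|S(t)(\zeta_0-\cL)z_1\|\le Ce^{\Lambda t}\|(\zeta_0-\cL)z_1\|$. Thus $\omega_0\le\Lambda$, which is absurd.

Hence there are arbitrarily large times $T$ such that $e^{-\Lambda t}\|S(t)z_1\|$ attains its maximum over $[0,T]$ at $T$. These maxima tend to infinity. Put
\[
z_0=\ve_*z_1/\|S(T)z_1\|,\qquad b=2\ve_*e^{-\Lambda T}.
\]
Then $\|S(t)z_0\|\le\frac12be^{\Lambda t}$ on $[0,T]$, and $\|z_0\|_{H^1}\le b$ for large $T$. As long as $t\le T$ and $\|z(t)\|\le be^{\Lambda t}$, \eqref{damp} gives $\|z(t)\|_{H^1}\le C\ve_*$, so the solution continues. Since $2\Lambda>\omega_0$, Duhamel's formula with \eqref{rem} and \eqref{damp} gives
\[
\|z(t)-S(t)z_0\|\le Cb^2e^{2\Lambda t}\le C\ve_*be^{\Lambda t}.
\]
For a small $\ve_*$, independent of $T$, the bound $\|z(t)\|\le be^{\Lambda t}$ therefore persists up to $T$. Moreover $\|z(T)\|\ge\ve_*-C\ve_*^2\ge\ve_*/2$, while $\|z_0\|_{H^1}\to0$ as $T\to\infty$.
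\end{proof}

\end{document}
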